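\documentclass[12pt,reqno]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Hb}{\overline H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bergman Projections]
{Off-Diagonal Estimates for Bergman Projections\\
on Bounded Symmetric Domains of Tube Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded symmetric domain of rank at least two, the Bergman projection can be
unbounded on $L^p$ for large finite $p$, and one asks when it maps $L^p$ into $L^q$.
We answer this question for all $p\ne q$, all standard weights, and all irreducible
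domains of tube type, endpoints included. In particular, we find exactly which Bergman
spaces contain the Bloch space. The proof describes the range of the projection by
derivatives of high order and uses an averaged decoupling inequality, which we prove
by an entropy argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be an irreducible bounded symmetric domain of tube type in $\C^n$, in its
circular realization. We assume that its rank $r$ is at least $2$ and define $a$ by
$$\frac nr=1+a(r-1).$$
Two examples are the Lie ball, where $r=2$ and $a=(n-2)/2$, and the unit ball of the
$r\times r$ matrices, where $a=1$. The Bergman kernel of $\D$ is a multiple of
$h(z,w)^{-2n/r}$ for a polynomial $h$ in $z$ and $\overline w$. For matrices,
$h(z,w)=\det(I-zw^*)$.

For real $\alpha$ put $dv_\alpha(z)=h(z,z)^\alpha\,dv(z)$, where $dv$ is Lebesgue measure.
Let $L^p_\alpha=L^p(\D,dv_\alpha)$, and for $\alpha>-1$ let $A^p_\alpha$ be its subspace of
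holomorphic functions. The orthogonal projection of $L^2_\alpha$ onto $A^2_\alpha$ is
$$P_\alpha f(z)=c_\alpha\int_\D\frac{f(w)\,dv_\alpha(w)}{h(z,w)^{\alpha+2n/r}}.$$

This operator is unbounded on $L^p_\alpha$ when $p$ is large, so it is natural to ask for
which $p$ and $q$ it maps $L^p_\alpha$ into $L^q_\alpha$. The problem goes back to
B\'ekoll\'e-Bonami \cite{BB}, who obtained partial results for the Lie ball. It was taken
up for general domains of tube type by Bonami-Garrig\'os-Nana \cite{BGN}, and theirs is
the closest earlier work. The case $p=\infty$ asks which Bergman spaces contain the Bloch
space $P_\alpha L^\infty$. The companion problem for the Szeg\H o projection was solved by
Ballesta Yag\"ue-Garrig\'os \cite{BG}. For $p=q$ see B\'ekoll\'e-Bonami-Garrig\'os-Ricci
\cite{BBGR}, B\'ekoll\'e-Bonami-Garrig\'os-Ricci-Sehba \cite{BBGRS}, and Calzi-Peloso
\cite{CP}; in rank two that case was settled with the decoupling theorem of
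Bourgain-Demeter \cite{BD}. As far as we know, the full set of admissible pairs with
$p\ne q$ has not been found before.

We determine this set. Everything reduces to the case $2\le q<p\le\infty$. Write
$$\sigma_\alpha(k)=k(\alpha+1)+ak(k-1),\qquad
\omega(k,l)=\max\left(\frac{akl}2,\ akl-\frac{l\,n}{rq}\right).$$
Theorem~\ref{main} says that, when $p(\gamma+1)>\alpha+1$, the operator $P_\gamma$ maps
$L^p_\alpha$ into $L^q_\beta$ if and only if
\begin{equation}
\frac{\sigma_\beta(k+l)}q-\frac{\sigma_\alpha(k)}p>\omega(k,l),
\qquad k\ge1,\ l\ge0,\ k+l\le r.
\label{cond}
\end{equation}
Here $k$ and $l$ are integers. For the matrix ball with no weights and $p=\infty$, the
critical value of $q$ is $6$ for $r=2,3,4$, it is $35/6$ for $r=5$, and it tends to
$3+2\sqrt2$ as $r\to\infty$.

We begin from the idea on which Zhao and Zhu \cite{ZZ} build their theory for the unit
ball. Differentiation shifts the weight, so a Bergman space with any real weight can be
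defined by a derivative of high order. The space so defined is the range of a Bergman
projection, and mapping properties of projections become inclusion relations. In higher
rank this point of view also underlies \cite{BBGRS}. In Section 3 it gives us control of
a high derivative of $P_\gamma f$, even for exponents at which $P_\gamma$ is unbounded.

The difficulty is to recover the function from that derivative. For each pair $(k,l)$
this is a decoupling problem. When $k+l<r$, Euclidean decoupling does not give the sharp
exponent, and one must also gain from an average over rotations of the cone. We prove
the averaged inequality in Sections 4--6, without assuming any decoupling theorem.
Sections 7 and 8 combine the scales and construct the examples.

\section{Preliminaries}

This section collects the facts about symmetric cones that we need. Our reference is
Faraut-Kor\'anyi \cite{FK}.

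The Cayley transform maps $\D$ onto $T_\Omega=V+i\Omega$, where $\Omega$ is the cone of a
simple Euclidean Jordan algebra $V$ of dimension $n$ and rank $r$. We write $\e$ for the
identity, $\Delta$ for the determinant, $\langle x,y\rangle={\rm tr}(xy)$, $L(x)$ for
multiplication by $x$, and $P(x)$ for the quadratic representation. The linear group of
$\Omega$ is $G(\Omega)$, the stabilizer of $\e$ is $K$, and $d\kappa$ is the Haar probability
measure of $K$. The measure $d^*y=\Delta(y)^{-n/r}dy$ is invariant under $G(\Omega)$. We fix
a Jordan frame $c_1,\dots,c_r$. The Peirce spaces $V_{ij}$, $i\ne j$, have dimension $2a$.

The eigenvalues of $x$ are $s_1(x)\ge\cdots\ge s_r(x)$, and $x\le y$ means
$y-x\in\overline\Omega$. For numbers and for elements of $\overline\Omega$, we write
$x\lesssim y$ if $x\le Cy$, and $x\sim y$ if also $y\lesssim x$. For $y\in\Omega$ and
$\xi\in\overline\Omega$,
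$$\langle y,\xi\rangle\le1\ \Longrightarrow\ \xi\le y^{-1}\ \Longrightarrow\
\langle y,\xi\rangle\le r.$$

\begin{lemma}
Suppose $x,y\in\overline\Omega$.
\begin{enumerate}
\item[(a)] If $x\le y$, then $s_i(x)\le s_i(y)$ for all $i$.
\item[(b)] If $g$ stays in a compact subset of $G(\Omega)$, then $s_i(gx)\sim s_i(x)$.
\item[(c)] If $x\lesssim y$ and $\Delta(x)\gtrsim\Delta(y)>0$, then $x\sim y$.
\item[(d)] If $c$ is an idempotent, then $x\le2P(c)x+2P(\e-c)x$.
\end{enumerate}
\label{order}
\end{lemma}

\begin{proof}
Part (a) follows from the min-max theorem of Hirzebruch \cite{Hi}. For (b), write
$x\le s_i(x)\e+x'$ with $x'\in\overline\Omega$ of rank less than $i$. Since $g$ preserves
rank, (a) gives $s_i(gx)\lesssim s_i(x)$, and the same applies to $g^{-1}$. Part (c) is
clear for $y=\e$ and follows in general by invariance. Part (d) follows from
$P(\e)+P(2c-\e)=2P(c)+2P(\e-c)$.
\end{proof}

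A {\it type} is a sequence of integers $\mu_1\ge\cdots\ge\mu_r\ge0$. Put
$$y_\mu=\sum_i2^{-\mu_i}c_i,\quad
\Omega_\mu=\{\xi:2^{\mu_i}\le s_i(\xi)<2^{\mu_i+1}\},\quad Y_\mu=\{y:y^{-1}\in\Omega_\mu\},$$
and
$$\sigma_\alpha(\mu)=\sum_{t\ge1}\sigma_\alpha\bigl(\#\{i:\mu_i\ge t\}\bigr)
=\sum_i\mu_i\bigl(\alpha+1+2a(i-1)\bigr).$$
If $\Lambda=2^t$ and $\mu$ consists of $k$ entries $t$ followed by zeros, we write
$Y_k(\Lambda)$ for $Y_\mu$. Note that
\begin{equation}
\sigma_\alpha(k)=k(\alpha+n/r)-ak(r-k).
\label{sigma}
\end{equation}

\begin{lemma}
\begin{enumerate}
\item[(a)] For real $\alpha$ we have $\int_{Y_\mu}\Delta(y)^\alpha dy\sim2^{-\sigma_\alpha(\mu)}$.
\item[(b)] If $k\le m$, $y\in Y_m(\Lambda)$, and $y'\in Y_k(\Lambda)$, then the set of
$\kappa\in K$ with $\kappa y\le Cy'$ has measure $\gtrsim\Lambda^{-ak(r-m)}$. Here $C$
depends only on $r$.
\end{enumerate}
\label{volume}
\end{lemma}

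\begin{proof}
Part (a) follows from the density $\prod_{i<j}(s_i-s_j)^{2a}$ of Lebesgue measure in polar
coordinates; see Theorem VI.2.3 of \cite{FK}.

In (b) there are idempotents $c$ and $c'$ of ranks $k$ and $r-m$ with
$$\langle\kappa y,y'^{-1}\rangle\lesssim1+\Lambda\langle c',\kappa^{-1}c\rangle.$$
The idempotents of rank $k$ form a $K$-orbit of dimension $2ak(r-k)$. Those orthogonal
to $c'$ form a submanifold of codimension $2ak(r-m)$. The nonnegative function
$\langle c',\cdot\rangle$ vanishes on this submanifold, so it is $O(1/\Lambda)$ on its
$\Lambda^{-1/2}$-neighborhood.
\end{proof}

An idempotent $c$ splits $V$ into the eigenspaces $V(c,1)$, $V(c,\frac12)$, and $V(c,0)$
of $L(c)$. The Frobenius transformations
$$\tau_c(v)=\exp\bigl(L(v)+2[L(v),L(c)]\bigr),\qquad v\in V(c,\tfrac12),$$
are unipotent elements of $G(\Omega)$, and $\tau_c(v+w)=\tau_c(v)\tau_c(w)$. They fix
$V(c,0)$ pointwise, and for $A\in V(c,1)$,
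$$\tau_c(v)A=A+2vA+2(\e-c)(v(vA)).$$
If the component $A$ of $\xi$ in $V(c,1)$ is invertible there, then
\begin{equation}
\xi=\tau_c(v)(A+S),\qquad S\in V(c,0),
\label{frob}
\end{equation}
with unique $v$ and $S$, which depend smoothly on $\xi$. If $g\in G(\Omega)$ preserves the
three eigenspaces, then $g\tau_c(v)g^{-1}=\tau_c(\tilde gv)$ for an invertible linear map
$\tilde g$. When $c$ is a sum of some of the $c_i$ and $g=P(\sum t_ic_i)$, this map
multiplies $V_{ij}$ by $t_j/t_i$, where $c_i\le c$ and $c_j\le\e-c$. See Section VI.3 of
\cite{FK}.

We call $f$ {\it band limited} if
$$f(z)=\int_Ve^{i\langle z,\xi\rangle}\widehat f(\xi)\,d\xi,$$
where $\widehat f\in L^2(V)$ has compact support in $\overline\Omega$. This support is the
{\it spectrum} of $f$. The norm of $L^q(V)$ is $\|\cdot\|_q$, and $\psi(D)$ is the Fourier
multiplier with symbol $\psi$. We often use the fact that the norm of $\psi(D)$ on $L^q(V)$
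is under control if, after an affine change of variables, $\psi$ lies in a bounded subset
of $C_c^\infty$ of some or all of the variables. The Poisson kernel of the line gives
\begin{equation}
\|f(\cdot+iy)\|_q\le e^{-t}\|f\|_q\quad\mbox{if $\langle y,\xi\rangle\ge t$ on the spectrum of $f$.}
\label{poisson}
\end{equation}

From now on $2\le q<p\le\infty$, $\beta>-1$, $\gamma>-1$, and $\alpha$ is a real number with
$p(\gamma+1)>\alpha+1$. The last condition ensures that $L^p_\alpha\subset L^1_\gamma$.

\section{Derivatives of Projections}

Here we pass to the tube and estimate a high derivative of the projection. On $T_\Omega$
put $dV_\alpha=\Delta(y)^\alpha\,dx\,dy$ and
$$Pf(z)=\int_{T_\Omega}B(z,w)f(w)\,dV_\gamma(w),\qquad
B(z,w)=\Delta\left(\frac{z-\overline w}i\right)^{-\gamma-2n/r}.$$

\begin{lemma}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $P_\gamma$ is bounded from $L^p_\alpha$ into $L^q_\beta$.
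\item[(b)] For every bounded open set $U\subset T_\Omega$ there is a constant $C$ such that
$$\|Pf\|_{L^q(U,dV_\beta)}\le C\|f\|_{L^p(U,dV_\alpha)}$$
for all bounded $f$ with compact support in $U$.
\end{enumerate}
\label{transfer}
\end{lemma}

\begin{proof}
The Cayley transform $z=i(\e+w)(\e-w)^{-1}$ has Jacobian $c\,\Delta(\e-w)^{-2n/r}$ and
satisfies
$$\Delta\left(\frac{z-\overline{z'}}{2i}\right)=
\frac{h(w,w')}{\Delta(\e-w)\overline{\Delta(\e-w')}}.$$
Bounded subsets of $T_\Omega$ correspond to subsets of $\D$ on which $|\Delta(\e-w)|$ is
bounded below. By Fatou's lemma, (b) therefore says that $1_OP_\gamma1_O$ is bounded for
every such subset $O$. So (a) implies (b).

Any two points of $\overline\D$ can be moved off the zero set of $\Delta(\e-w)$ by a common
rotation $w\mapsto e^{i\theta}w$. By compactness, $\D$ has a finite partition such that any
two pieces lie in a common rotation of some $O$. Rotations commute with $P_\gamma$, so (b)
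implies (a).
\end{proof}

This is the transfer principle of B\'ekoll\'e-Bonami \cite{BB}. In the next result the
operator $\Box=\Delta(-i\,\partial/\partial z)$ takes the place of the radial derivative in
\cite{ZZ}.

\begin{prop}
Suppose $U$ and $f$ are as in Lemma~\ref{transfer} and $b$ is a large integer. Then
there is a function
$$F(z)=\int_{2\e+\Omega}e^{i\langle z,\xi\rangle}\widehat F(\xi)\,d\xi$$
in $L^2(T_\Omega,dV_\gamma)$ such that $|Pf|\le|F|$ on $U$, and such that
$$M_F(y)=\Delta(y)^b\,\|\Box^bF(\cdot+iy)\|_q$$
has norm at most $C\|f\|_{L^p(dV_\alpha)}$ in $L^p(\Omega,\Delta^\alpha dy)$, with $C$
independent of $f$.
\label{deriv}
\end{prop}

\begin{proof}
Let $\widehat\varphi\ge0$ be a smooth function supported so close to $3\e$ that, after
multiplication by a constant, $|\varphi|\ge1$ on $U$. The function $\varphi$ decreases
rapidly on the Euclidean $1$-neighborhood of $T_\Omega$. Put $F=\varphi Pf$. The integral
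representation follows from the Paley-Wiener theorem; see Chapter XIII of \cite{FK}.

Let $z\in T_\Omega$, $w\in U$, and $\zeta=(z-\overline w)/i$. By polar decomposition,
$\zeta=g\e$ for an element $g$ of the structure group of $V+iV$ with $\|g\|\le|\zeta|$.
For small $u$,
$$\varphi(z+igu)B(z+igu,w)=B(z,w)\,\varphi(z+igu)\,\Delta(\e+u)^{-\gamma-2n/r}.$$
Apply $\Delta(\partial/\partial u)^b$ at $u=0$. On the left the modulus of the result is
$|\Delta(\zeta)|^b|\Box_z^b(\varphi B)|$. On the right we use Cauchy's estimates on the ball
$|u|\le c/(1+|z|)$. This gives
$$\bigl|\Box^b_z\bigl(\varphi(z)B(z,w)\bigr)\bigr|\lesssim
(1+|z|)^{-n-1}|\Delta(\zeta)|^{-b-\gamma-2n/r}.$$
For $2\le p\le\infty$, $p(\gamma+1)>\alpha+1$, and large $b$, the positive operator
$$f\mapsto\Delta(\im z)^b\int_{T_\Omega}
\frac{f(w)\,dV_\gamma(w)}{|\Delta(z-\overline w)|^{b+\gamma+2n/r}}$$
is bounded on $L^p(T_\Omega,dV_\alpha)$; see the two lemmas in Section 2.3 of \cite{BBGRS}.
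So the norm of $(1+|x|)^{n+1}\Delta(y)^b\Box^bF$ in $L^p(dV_\alpha)$ is at most
$C\|f\|_{L^p(dV_\alpha)}$. H\"older's inequality in $x$ finishes the proof.
\end{proof}

\section{Convex Functions}

In this section we bound certain averages of $e^{-f}$, where $f$ is almost convex on a
symmetric space. In Sections 4--6 we fix $k\ge1$ and $l\ge1$ with $k+l\le r$, and put
$$c=c_1+\cdots+c_k,\qquad \e_0=\e-c,\qquad u=c_{k+1}+\cdots+c_{k+l},$$
$$V_1=V(c,1),\quad E=V(c,\tfrac12),\quad V_0=V(c,0),\quad E'=V_0\cap V(u,\tfrac12).$$
For $v\in E$, $v'\in E'$, and $M\ge1$ let
$$\tau(v)=\tau_c(v),\qquad\tau'(v')=\tau_u(-v')^*,\qquad\delta_M=P(\e-u+M^{-1}u).$$
The maps $\tau'(v')$ and $\delta_M$ preserve $E$ and $V_0$ and are the identity on $V_1$.

Let $\Omega_0$ and $\Delta_0$ be the cone and the determinant of $V_0$. We regard
$X=V_0+i\Omega_0$ as a symmetric space $G_X/K_X$, with $G_X$ connected and base point
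$o=i\e_0$. Every pair $(z,z')$ can be moved by $G_X$ to
$$\Bigl(o,\ i\sum_{j=1}^{r-k}e^{2t_j}c_{k+j}\Bigr),\qquad t_1\ge\cdots\ge t_{r-k}\ge0.$$
We write $t=t(z,z')$. The Riemannian distance is $d(z,z')=|t|$, and we put
$d_1(z,z')=\sum t_j$. The roots are $\pm t_i\pm t_j$ with multiplicity $2a$ and $\pm2t_j$
with multiplicity $1$. Half the sum of the positive roots has coordinates
$\rho_j=1+2a(r-k-j)$. Put
$$\theta_0=\rho_1+\rho_{r-k}=2n/r-2ak.$$

The maps $z\mapsto\tau'(v')z+x$, with $v'\in E'$ and $x\in V(u,1)\oplus E'$, form the
horospherical subgroup $\mathcal N$ of all $\n\in G_X$ such that
$\delta_M\n\delta_M^{-1}\to1$ as $M\to\infty$. Let $\B\subset\mathcal N$ be given by
$|v'|\le1$ and $|x|\le1$, and normalize Haar measure so that $\B$ has measure $1$. We
identify a function $\Phi$ on $X$ with the function $\Phi(go)$ on $G_X$, and we define
$$A_M\Phi(g)=\int_\B\Phi(g\n\delta_M)\,d\n.$$
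If $L\ge2$ and $\n_1,\dots,\n_J\in\B$, then $\n_1\delta_L\cdots\n_J\delta_L=\n\delta_{L^J}$
with $\n$ in a fixed compact set. By the invariance of Haar measure, there is a compact
set $\B^*$, independent of $L$ and $J$, such that
\begin{equation}
A_{L^J}\Phi(g)\le\int_{\B^*}(A_L)^J\Phi(g\n)\,d\n,\qquad\Phi\ge0.
\label{iterate}
\end{equation}

\begin{lemma}
Suppose $z_s$, $s\ge0$, is a geodesic ray with $z_0=o$ and $t(o,z_s)=st$, where
$t_1\le\theta_0$. If
$$b(z)=|t|\lim_{s\to\infty}\bigl(d(z,z_s)-d(o,z_s)\bigr),$$
then $A_M(e^{-b})(1)\le C$, with $C$ independent of $M$ and of the ray.
\label{busemann}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the parabolic subgroup on which $\delta_M^{-1}g\delta_M$ stays bounded.
Then $\n\mapsto\n\mathcal P$ is a chart of $G_X/\mathcal P=K_X/(K_X\cap\mathcal P)$. So for
$\n\in\B$ the point $\n\delta_Mo$ is at bounded distance from $\kappa(\n)\delta_Mo$, where
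the class of $\kappa(\n)$ in $K_X/(K_X\cap\mathcal P)$ has a bounded density. Since $b$ is
Lipschitz, it suffices to bound
$$\int_{K_X}e^{-b(\kappa\delta_Mo)}\,d\kappa.$$
By Harish-Chandra's formula, this is a value of the spherical function with real
parameter $t-\rho$. By the Helgason-Johnson theorem, it is at most $1$ if $t-\rho$ lies in
the convex hull of the Weyl group orbit of $\rho$; see Theorems IV.4.3 and IV.8.1 of
\cite{He}.

It is enough to check this at the extreme points, where $t$ has $j$ entries $\theta_0$
followed by zeros. The absolute values of the coordinates of $t-\rho$ are then the $j$
smallest coordinates of $\rho$ together with the $r-k-j$ smallest. They are dominated by a
permutation of $\rho$, and the Weyl group contains all permutations and sign changes.
\end{proof}

\begin{prop}
Suppose $\theta\ge0$, $C_1>0$, and $\eps>0$. There are a constant $C$ and radii $R_M$ with
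the following property. Let $M\ge1$, $g\in G_X$, and let $f$ be a Borel function on $X$
such that
\begin{enumerate}
\item[(a)] $|f(z)-f(z')|\le\theta d_1(z,z')+C_1$ for all $z$ and $z'$;
\item[(b)] $2f(z'')\le f(z)+f(z')+C_1$ whenever $z$ and $z'$ are within distance $R_M$ of
$go$ and $z''$ is their midpoint.
\end{enumerate}
Then $A_M(e^{-f})(g)\le CM^{l(\theta-\theta_0)_++\eps}e^{-f(go)}$.
\label{convex}
\end{prop}

\begin{proof}
We may assume $\theta=\theta_0$. Indeed, if $\theta>\theta_0$, we apply this case to
$\theta_0f/\theta$ and estimate the rest of $f$ by (a), using
$d_1(o,\n\delta_Mo)\le l\log M+C$.

Fix $L\ge2$, let $R\ge1$ bound $d(o,\n\delta_Lo)$ for $\n\in\B$, and put $T=R^2$. Until
the last paragraph, constants do not depend on $L$. Consider the Moreau envelope
$$f_T(z)=\inf_wF_z(w),\qquad F_z(w)=f(w)+\frac{d(z,w)^2}{2T}.$$
By (a), $f-CT\le f_T\le f$. Suppose we move $w$ inside a flat through $z$ and $w$ so that
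each $t_j(z,w)$ is replaced by $\min(t_j,\theta_0T)$. By (a), $F_z(w)$ increases by at most
$C_1$. So for each $z$ there is a point $w$ with
$$F_z(w)\le f_T(z)+C,\qquad t_1(z,w)\le\theta_0T.$$

Let $d(z,z')\le R$ and let $w$ and $w'$ be such points for $z$ and $z'$. We use two
standard consequences of nonpositive curvature; see Ba\v c\'ak \cite{Ba}. If $w''$ is the
midpoint of $w$ and $w'$, then
$$2d(z,w'')^2\le d(z,w)^2+d(z,w')^2-\tfrac12d(w,w')^2,$$
and
\begin{equation}
d(z,w')^2+d(z',w)^2-d(z,w)^2-d(z',w')^2\le2Rd(w,w').
\label{quad}
\end{equation}
The first inequality and (b) give
$$F_z(w')\ge F_z(w)+\frac{d(w,w')^2}{4T}-C.$$
We add the corresponding inequality for $z'$ and use (\ref{quad}). The result is
$d(w,w')^2\le2Rd(w,w')+CT$, so $d(w,w')\le CR$. Using (\ref{quad}) again,
$$f_T(z')-f_T(z)\ge F_{z'}(w')-F_z(w')-C\ge\frac{d(z',w)^2-d(z,w)^2}{2T}-C.$$
The last quotient is at least
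$$\frac{d(z,w)}T\bigl(d(z',w)-d(z,w)\bigr)\ge b(z'),$$
where $b$ is formed as in Lemma~\ref{busemann} from the ray that starts at $z$ and reaches
$w$ at time $T$. That lemma now gives $A_L(e^{-f_T})\le C_0e^{-f_T}$, with $C_0$
independent of $L$.

Choose $L$ so that $C_0\le L^\eps$ and iterate. By (\ref{iterate}), (a), and
$|f-f_T|\le CT$, we get the conclusion for $M=L^J$, and then for all $M$ by (a). For a
given $M$, condition (b) was used only within a bounded distance of $go$.
\end{proof}

\section{Entropy}

We now apply Proposition~\ref{convex} to an entropy and obtain an inequality for Gaussian
wave packets.

Let $W=E\times E$. Random vectors in $W$ are assumed to have finite second moments. If $Y$
is one and $\Sigma$ is a positive definite matrix, let $H(Y,\Sigma)$ be the Shannon entropy
of the unit lattice cube containing $\Sigma^{-1/2}Y$. Replacing $\Sigma^{1/2}$ by another
matrix $S$ with $SS^t=\Sigma$ changes this by a bounded amount. Counting the cells of one
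grid that meet a cell of the other, we see that for $\Sigma\le\Sigma'$,
\begin{equation}
-C\le H(Y,\Sigma)-H(Y,\Sigma')\le\frac12\log\frac{\det\Sigma'}{\det\Sigma}+C.
\label{lip}
\end{equation}
For a positive integer $N$ put
$$\Hb(Y,\Sigma)=\frac1N\sum_{t=1}^NH(Y,e^t\Sigma).$$
We write $\KL$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information.

\begin{lemma}
Suppose $R\ge1$, $N\ge R^2$, and $\Sigma_1$ and $\Sigma_2$ lie between $e^{-R}\Sigma$ and
$e^R\Sigma$. The following hold with $C$ depending only on $\dim W$.
\begin{enumerate}
\item[(a)] If $\Sigma_3$ is the geometric mean of $\Sigma_1$ and $\Sigma_2$, then
$$2\Hb(Y,\Sigma_3)\le\Hb(Y,\Sigma_1)+\Hb(Y,\Sigma_2)+C.$$
\item[(b)] $|\Hb(Y,\Sigma_1)-\Hb(Y',\Sigma_1)|\le C+C\log\bigl(1+\Ex|\Sigma^{-1/2}(Y-Y')|^2\bigr)$.
\item[(c)] If a random variable $U$ takes at most $e^{N/R}$ values, then the difference
$\Hb(Y,\Sigma_1)-\Hb(Y,\Sigma_2)$ changes by at most $C$ when all entropies are replaced by
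conditional entropies given $U$.
\end{enumerate}
\label{entropy}
\end{lemma}

\begin{proof}
To prove (a), change coordinates so that $\Sigma_1={\rm diag}(e^{x_i})$ and
$\Sigma_2={\rm diag}(e^{y_i})$, and regard $\Hb$ as a function of the vector of exponents.
Let $x\vee y$ and $x\wedge y$ be the coordinatewise maximum and minimum. We round the side
lengths of the grids to powers of $2$ and use the submodularity of Shannon entropy to get
\begin{equation}
\Hb(x\vee y)+\Hb(x\wedge y)\le\Hb(x)+\Hb(y)+C.
\label{submod}
\end{equation}
Let $\mathbf 1=(1,\dots,1)$. If $|\lambda|\le CR$ and $|x'-x|\le CR$, then the sum defining
$\Hb$ telescopes, and (\ref{lip}) gives
$$\Hb(x'+\lambda\mathbf 1)=\Hb(x')+\frac\lambda N\bigl(H(Y,e^N\Sigma)-H(Y,\Sigma)\bigr)+O(1).$$
After adding a linear function, which affects neither (\ref{submod}) nor the conclusion,
we may assume that $\Hb$ is invariant under these shifts up to $O(1)$.

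Now replace the pair $(x,y)$ by $(x\vee(y+\lambda\mathbf 1),\,x\wedge(y+\lambda\mathbf 1))$.
The sum of the two values of $\Hb$ grows by at most $C$. The midpoint is unchanged modulo
multiples of $\mathbf 1$. The coordinates of the difference become $|x_i-y_i-\lambda|$. If
$\lambda$ is the average of two distinct values of $x_i-y_i$, the number of distinct values
drops. After at most $\dim W$ steps both points equal $(x+y)/2$ modulo multiples of
$\mathbf 1$. This proves (a).

The entropies of two lattice valued vectors differ by at most the entropy of their
difference $Z$, which is at most $C+C\log(1+\Ex|Z|^2)$. At the scale $e^t\Sigma_1$ this
gives the bound in (b) with an extra term $C(R-t)_+$, whose average over $t$ is bounded.

Let $\iota(\Sigma')$ be the mutual information between $U$ and the cell of $Y$ in the grid
of $\Sigma'$. Then $0\le\iota\le N/R$, and $\iota(\Sigma'')\le\iota(\Sigma')+C$ when
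$\Sigma'\le\Sigma''$. Since $e^{-2R}\Sigma_1\le\Sigma_2\le e^{2R}\Sigma_1$, a shift of the
index shows that the averages of $\iota(e^t\Sigma_1)$ and $\iota(e^t\Sigma_2)$ differ by at
most $C$. This is (c).
\end{proof}

For $v\in E$ put $Q(v)=\e_0v^2$, so that $\tau(v)c=c+v+Q(v)$. For $\phi\in L^2(E)$, $z\in X$,
and $(v,x)\in W$ define
$$\G_z\phi(v,x)=\int_E\phi(w)e^{i\langle x,w\rangle+i\langle z,Q(w-v)\rangle}\,dw,$$
and let
$$\Phi_\phi(z)=\Delta_0(\im z)^{akq/2}\int_W|\G_z\phi|^q.$$
Here $\langle z,Q(v)\rangle=\frac12\langle Zv,v\rangle$, where $Z=Z_1+iZ_2$ is the restriction
of $2L(z)$ to $E$, and $\det Z_2=\Delta_0(\im z)^{2ak}$. So $\G_z\phi$ is a short-time
Fourier transform with a Gaussian window. We recall some standard facts; see Folland
\cite{Fo} and Gr\"ochenig \cite{Gr}.

If $\|\phi\|_2=1$, then $\mu_z=c_0\Delta_0(\im z)^{ak}|\G_z\phi|^2$ is a probability density
for a constant $c_0$. It is the convolution of the Wigner distribution of $\phi$ with the
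centered Gaussian density $\mathsf g(\Sigma_z)$ of covariance
$$\Sigma_z=\frac12\begin{pmatrix}Z_2^{-1}&Z_2^{-1}Z_1\\
Z_1Z_2^{-1}&Z_2+Z_1Z_2^{-1}Z_1\end{pmatrix}.$$
In particular,
\begin{equation}
\mu_z*\mathsf g(\Sigma-\Sigma_z)\quad\mbox{is the same for all $z$ with $\Sigma_z<\Sigma$.}
\label{compat}
\end{equation}

The map $z\mapsto Z$ is a unital Jordan homomorphism. It therefore respects real
translations and the inversion $z\mapsto-z^{-1}$, which generate $G_X$. Hence each
$g\in G_X$ has a symplectic matrix $S$ with $\Sigma_{gz}=S\Sigma_zS^t$ for all $z$. It follows
that $z\mapsto\Sigma_z$ sends midpoints to geometric means, and that $\Sigma_z^{-1}\Sigma_{z'}$
has the eigenvalues $e^{\pm2t_j(z,z')}$, each repeated $2ak$ times. Write $\Hb(Y,z)$ for
$\Hb(Y,\Sigma_z)$. We diagonalize both matrices, compare each with their minimum, and obtain
from (\ref{lip})
\begin{equation}
|\Hb(Y,z)-\Hb(Y,z')|\le2ak\,d_1(z,z')+C.
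\label{lip2}
\end{equation}

Finally, we have
\begin{equation}
\Phi_\phi(z)\sim\sum_{\mathcal Q}\mu_z(\mathcal Q)^{q/2},\qquad
\Phi_\phi(z')\le Ce^{Cd(z,z')}\Phi_\phi(z),
\label{fock}
\end{equation}
where $\mathcal Q$ runs over the cells of the grid of $\Sigma_z$. By symplectic covariance
it suffices to check this at $z=o$. There the first estimate is the sub-mean value
property in Fock space. The second is the change of window inequality when $d(z,z')\le1$,
and it follows in general by iteration.

\begin{thm}
Let $\Gamma=l(akq-2n/r)_+$. For every $\eps>0$ there is a constant $C$ such that
$$A_M\Phi_\phi(g)\le CM^{\Gamma+\eps}\,\Phi_\phi(g)$$
for all $\phi\in L^2(E)$, $g\in G_X$, and $M\ge1$.
\label{model}
\end{thm}

\begin{proof}
Let $\|\phi\|_2=1$ and $s=q/2$. Fix $L\ge2$. Unless indicated, constants do not depend on
$L$. Cut $\B$ into Borel sets $\B_1,\dots,\B_\nu$ of measures $\pi_j>0$, on each of which
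$\n\delta_Lo$ moves by at most $1$. Let $z=go$ and take any points $z_j\in g\B_j\delta_Lo$.

By (\ref{lip2}) and Lemma~\ref{entropy}(a), we can apply Proposition~\ref{convex} to
$f=(s-1)\Hb(Y,\cdot)$ once $N$ is large. Here $\theta=ak(q-2)$, so
$l(\theta-\theta_0)_+=\Gamma$, and $C_1$ depends only on $q$ and $V$. To be specific, choose
$R$ so large that $\Sigma=e^{R/2}\Sigma_z$ satisfies $e^{-R}\Sigma\le\Sigma_{z'}\le\Sigma/2$
for $z'=z_j$ and whenever $d(z,z')\le R_L$. Then fix $N\ge R^2+R\nu\log\nu$. These choices
do not depend on $g$ or the $z_j$. For every random vector $Y$ we get
\begin{equation}
\sum_j\pi_je^{(s-1)(\Hb(Y,z)-\Hb(Y,z_j))}\le\Theta,\qquad\Theta=CL^{\Gamma+\eps}.
\label{theta}
\end{equation}

Define
$$\Psi(z)=\sup_Y\bigl\{-s\,\KL(Y\|\mu_z)-(s-1)\Hb(Y,z)\bigr\}.$$
With $H(Y,\Sigma_z)$ in place of $\Hb(Y,z)$, the Gibbs variational principle shows that the
supremum is $\log\sum\mu_z(\mathcal Q)^s$. So by (\ref{lip}) and (\ref{fock}),
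\begin{equation}
|\Psi-\log\Phi_\phi|\le CN.
\label{equiv}
\end{equation}
The main point is the inequality
\begin{equation}
\sum_j\pi_je^{\Psi(z_j)}\le C\Theta e^{\Psi(z)},
\label{step}
\end{equation}
in which $C$ depends on neither $L$ nor $N$.

To prove it, let $J$ be a random index whose law $(p_j)$ is proportional to
$(\pi_je^{\Psi(z_j)})$. Let $Y_j$ come within $1$ of the supremum defining $\Psi(z_j)$. The
logarithm of the left side of (\ref{step}) is at most
\begin{equation}
1-s\sum_jp_j\KL(Y_j\|\mu_{z_j})-(s-1)\sum_jp_j\Hb(Y_j,z_j)-\KL(J\|\pi).
\label{gibbs}
\end{equation}
Given $J=j$, let $Y$ be the sum of $Y_j$ and an independent centered Gaussian vector of
covariance $\Sigma-\Sigma_{z_j}$. Put $I=I(Y;J)$, and let $\mu$ be the common density in
(\ref{compat}). Given $Y=y$, let $Y'$ have the density
$$y'\mapsto\mu_z(y')\,\mathsf g(\Sigma-\Sigma_z)(y-y')/\mu(y).$$
Data processing and the chain rule give
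\begin{equation}
\sum_jp_j\KL(Y_j\|\mu_{z_j})\ge I+\KL(Y\|\mu)=I+\KL(Y'\|\mu_z)+\Xi.
\label{data}
\end{equation}
Here $\Xi\ge0$ is the mean relative entropy of the law of $Y-Y'$ given $Y'$ with respect to
$\mathsf g(\Sigma-\Sigma_z)$. By the variational principle,
$\Ex|\Sigma^{-1/2}(Y-Y')|^2\le4\Xi+C$. Lemma~\ref{entropy}(b) therefore gives
$$\Hb(Y,z)\ge\Hb(Y',z)-\Xi-C,\qquad\Hb(Y_j,z_j)\ge\Hb(Y|j,z_j)-C,$$
where $Y|j$ has the law of $Y$ given $J=j$. Also, $\sum p_j\Hb(Y|j,z)\ge\Hb(Y,z)-I$. Thus
\begin{equation}
\sum_jp_j\Hb(Y_j,z_j)\ge\Hb(Y',z)-\Xi-I-G-C,
\label{lower}
\end{equation}
where
$$G=\sum_jp_j\bigl(\Hb(Y|j,z)-\Hb(Y|j,z_j)\bigr).$$

We cannot bound $G$ by (\ref{theta}) directly, because the law of $Y$ depends on $j$.
Given $Y$, let $U$ consist of $\nu$ independent samples from the conditional law of $J$.
Let $J^*$ be a uniformly chosen entry of $U$. Then $(Y,J^*)$ has the same law as $(Y,J)$,
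and $Y$ and $J^*$ are independent given $U$. Apply Lemma~\ref{entropy}(c) to the law of
$(Y,U)$ given $J^*=j$, and average over $j$. We obtain
$$G\le\Ex\bigl(\Hb(Y|U,z)-\Hb(Y|U,z_{J^*})\bigr)+C.$$
For each value of $U$ we now use (\ref{theta}) and the variational principle. This gives
$$(s-1)G\le\log\Theta+\KL(J\|\pi)+I(J^*;U)+C.$$
The law of $J^*$ given $U$ is the empirical law of the sample. The difference $I(J^*;U)-I$
is the mean relative entropy of this empirical law with respect to the law of $J$ given
$Y$. It is at most the mean chi-square divergence, hence at most $(\nu-1)/\nu$. So
\begin{equation}
(s-1)G\le\log\Theta+\KL(J\|\pi)+I+C.
\label{gain}
\end{equation}

Insert (\ref{data}), (\ref{lower}), and (\ref{gain}) into (\ref{gibbs}). The terms $I$ and
$\KL(J\|\pi)$ cancel, and what remains is at most
$$-s\,\KL(Y'\|\mu_z)-(s-1)\Hb(Y',z)-\Xi+\log\Theta+C.$$
This proves (\ref{step}).

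Since the $z_j$ were arbitrary, (\ref{equiv}), (\ref{step}), and induction on $i$ give
$$(A_L)^i\Phi_\phi\le e^{CN}(C\Theta)^i\Phi_\phi.$$
Choose $L$ so large that $C\Theta\le L^{\Gamma+2\eps}$. The theorem, with $2\eps$ in place of
$\eps$, follows from (\ref{iterate}) and (\ref{fock}).
\end{proof}

When $k=r-1$, Theorem~\ref{model} is a form of the $\ell^q$ decoupling inequality for the
paraboloid, due to Bourgain-Demeter \cite{BD}. When $k+l=r$, it concerns a system of
quadratic forms, and sharp decoupling for such systems is due to
Guo-Oh-Zhang-Zorin-Kranich \cite{GOZZ}. What we need beyond those papers is the case
$k+l<r$. Several ingredients of the proof come from other subjects. Entropy averaged over
scales is used in Hochman-Shmerkin \cite{HS}. The passage from submodularity to geodesic
convexity appears in Hamada-Hirai \cite{HH}. Inequality (\ref{step}) is in the spirit of
the height function inequalities of Eskin-Margulis-Mozes \cite{EMM}.

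\section{Averaged Decoupling}

In this section we carry Theorem~\ref{model} over to the cone. Let $\mathcal C_R$ be the
set of points (\ref{frob}) with $R^{-1}c\le A\le Rc$ and $0\le S\le R\e_0$. For
$y\in\Omega_0$ and $v\in E$ put $y^v=\tau(-v)^*y$. If $f$ is band limited with spectrum in
$\mathcal C_R$, define
$$I_f(y)=\Delta_0(y)^{akq/2}\int_E\|f(\cdot+iy^v)\|_q^q\,dv.$$

Let $j$ run over a unit lattice in $E$, and choose $\psi\in C_c^\infty(E)$ with
$\sum_j\psi(v-j)=1$. Define $f_j$ by $\widehat f_j(\xi)=\psi(v(\xi)-j)\widehat f(\xi)$, where
$v(\xi)$ is given by (\ref{frob}). On $\mathcal C_R$ we have
$\langle y^v,\xi\rangle\ge R^{-1}\langle y,Q(v(\xi)-v)\rangle$. So for $y$ in a compact subset
of $\Omega_0$, (\ref{poisson}) gives
\begin{equation}
\|f_j(\cdot+iy^v)\|_q\le Ce^{-|j-v|^2/C}\|f_j\|_q.
\label{tail}
\end{equation}
Conversely, $\|f_j\|_q\lesssim\|f(\cdot+iy^v)\|_q$ for $|v-j|\le1$. Indeed, after the
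substitution $\xi\mapsto\tau(j)\xi$, the multiplier involved agrees on $\mathcal C_R$ with a
member of a bounded subset of $C_c^\infty(V)$. Hence, for such $y$,
\begin{equation}
I_f(y)\sim\sum_j\|f_j\|_q^q.
\label{pieces}
\end{equation}

\begin{thm}
Suppose $R\ge1$ and $\eps>0$. There is a constant $C$ such that
$$\int_{|v'|\le1}I_f\bigl(\tau'(v')\delta_M\e_0\bigr)\,dv'\le CM^{\Gamma+\eps}I_f(\e_0)$$
for all $M\ge1$ and all band limited $f$ with spectrum in $\mathcal C_R$.
\label{cone}
\end{thm}

\begin{proof}
We first prove the inequality for one value $M=L$, with $C$ independent of $L$, under the
extra assumption that $|A-c|\le B^{-2}$ on the spectrum. Here $B$ is a large number
depending on $L$. Write $y=\tau'(v')\delta_L\e_0$. Then $|y|\le C$ and $\Delta_0(y)\le1$.

Cover $E$ by balls of radius $B$, centered at lattice points $v_0$, whose doubles have
bounded overlap. For $v$ in such a ball, replace $f$ by $f'=\sum_{|j-v_0|\le2B}f_j$. By
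(\ref{tail}), the total error is at most $C\sum\|f_j\|_q^q$ if $B$ is large enough. So it
suffices to treat one ball, and by a Frobenius transformation we may assume $v_0=0$.

Write a point of the spectrum of $f'$ as $\xi=\tau(w)c+\zeta$, where $w$ is its component
in $E$ and $\zeta=\zeta_1+\zeta_0\in V_1\oplus V_0$. Then
$$|w-v(\xi)|\le C,\qquad|\zeta_1|\le B^{-2},\qquad|\zeta_0|\le C.$$
For $|v|\le B$, the component of $y^v$ in $V_1$ is $O(B^2)$ and its component in $V_0$ is
$y$. By Fourier inversion with a smooth cutoff, we have for these $\zeta$
$$e^{-\langle y^v,\zeta\rangle}=\int_{V_1\oplus V_0}e^{i\langle t,\zeta\rangle}\varrho_{v,y}(t)\,dt,$$
where, for any fixed $N$,
$$|\varrho_{v,y}(t)|\lesssim B^{-2\dim V_1}(1+B^{-2}|t_1|)^{-N}(1+|t_0|)^{-N}.$$
For $x'\in V_1\oplus V_0$ let $\phi_{x'}$ be the Fourier transform of the function
$x\mapsto f'(x'+x)$ on $E$. Since $\langle y^v,\tau(w)c\rangle=\langle y,Q(w-v)\rangle$, we find
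that $f'(x'+x+iy^v)$ equals
$$\int\varrho_{v,y}(t)\int_E\phi_{x'+t}(w)\,
e^{i\langle x,w\rangle-i\langle t,c+Q(w)\rangle-\langle y,Q(w-v)\rangle}\,dw\,dt.$$
The modulus of the inner integral is $|\G_{-t_0+iy}\phi_{x'+t}(v,\tilde x)|$, where
$\tilde x-x$ depends only on $t_0$ and $v$. By H\"older's inequality,
\begin{align*}
&\Delta_0(y)^{akq/2}\int_{|v|\le B}\|f'(\cdot+iy^v)\|_q^q\,dv\\
&\qquad\lesssim\int_{V_1\oplus V_0}\int_{V_0}(1+|t_0|)^{-N}\Phi_{\phi_{x'}}(t_0+iy)\,dt_0\,dx'.
\end{align*}

Integrate over $|v'|\le1$. The weight in $t_0$ changes by a bounded factor under unit
translations, so we may insert the average over the translation part of $\B$. We then
apply Theorem~\ref{model}, with $g$ the translation by $t_0$, and the second part of
(\ref{fock}). If $N$ is large, the result is at most $CL^{\Gamma+\eps}$ times
$$\int\Phi_{\phi_{x'}}(o)\,dx'=\int_E\bigl\|e^{-|D_E-v|^2/2}f'\bigr\|_q^q\,dv
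\lesssim\sum_{|j|\le2B}\|f_j\|_q^q.$$
Here $D_E$ is the component of $D$ in $E$. In view of (\ref{pieces}), this proves the claim
for $M=L$.

Next we iterate. Let $g=\tau'(v')\delta_M$, with $M\ge1$ and $v'$ in a fixed bounded set.
Then $I_{f\circ g}(y)$ is a constant multiple of $I_f(gy)$. In passing from $f$ to
$f\circ g$, the coordinate $A$ of the spectrum is unchanged and $S$ becomes
$g^*S\le CR\e_0$. So the function $\Phi(z)=I_f(\im z)$ satisfies
$$A_L\Phi(\n\delta_M)\le CL^{\Gamma+\eps}\Phi(\n\delta_M)$$
for $M\ge1$ and $\n$ in any fixed compact subset of $\mathcal N$. Fix $L$ so that
$C\le L^\eps$; this fixes $B$ as well. Now (\ref{iterate}) and (\ref{pieces}) give the
theorem, with $2\eps$ in place of $\eps$, for $M=L^J$. The other values of $M$ follow from
(\ref{pieces}) applied to $f\circ g$.

It remains to remove the assumption on $A$. A smooth partition of unity in the variable
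$A\in V_1$ splits $f$ into a bounded number of pieces, on each of which $A$ is very close
to some $A_0$. These multipliers are bounded on $L^q(V)$. Composition with
$P(A_0^{-1/2}+\e_0)$ moves $A_0$ to $c$, preserves $S$, and multiplies $I_f$ by a constant.
So the case already proved applies to each piece.
\end{proof}

The idea of freezing $A$ at a fixed scale and then iterating is taken from the passage
from a paraboloid to a cone in Pramanik-Seeger \cite{PS} and Bourgain-Demeter \cite{BD}.

\section{Integral Means}

We now treat eigenvalues of arbitrary sizes. Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$
on $[-1,1]$, and put $\Pi_y=\chi(\langle y,D\rangle)$ for $y\in\Omega$. These operators are
uniformly bounded on $L^q(V)$. If $f$ is band limited and $y'\le y/2$, then
$\Pi_yf=\Pi_y\Pi_{y'}f$. For a type $\mu$ and $R>0$ define
$$W_f(\mu,R)=\int_K\|\Pi_{\kappa y_\mu/R}f\|_q^q\,d\kappa.$$
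If the eigenvalues of $y$ are within a factor $C$ of those of $y_\mu$, it follows that
\begin{equation}
W_f\Bigl(\mu,\frac R{2C}\Bigr)\lesssim\int_K\|\Pi_{\kappa y/R}f\|_q^q\,d\kappa
\lesssim W_f(\mu,2CR).
\label{mono}
\end{equation}
The second inequality needs only the lower bounds for the eigenvalues of $y$. Let
$$\Omega^*_\lambda=\{\xi:2^{\lambda_i-1}\le s_i(\xi)\le2^{\lambda_i+2}\}.$$

\begin{prop}
Suppose $R\ge1$ and $\eps>0$. There are constants $C$ and $R'$ with the following
property. Let $\lambda$ and $\mu$ be types with $\lambda_i\le\mu_i$ for all $i$, and put
$$k_t=\#\{i:\lambda_i\ge t\},\qquad k_t+l_t=\#\{i:\mu_i\ge t\}.$$
If $f$ is band limited with spectrum in $\Omega_\lambda^*$, then
$$W_f(\mu,R)\le C\,2^{\eps\mu_1+q\sum_{t\ge1}\omega(k_t,l_t)}\,W_f(\lambda,R').$$
\label{means}
\end{prop}

\begin{proof}
The types $\mu^t_i=\max(\lambda_i,\min(\mu_i,t))$ run from $\lambda$ to $\mu$ as $t$ runs
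from $0$ to $\mu_1$. Let $t'<t$ be consecutive elements of the set formed by $0$, the
$\lambda_i$, and the $\mu_i$. There are at most $2r$ such pairs. With $k=k_t$, $l=l_t$, and
$M^2=2^{t-t'}$, it therefore suffices to prove
\begin{equation}
W_f(\mu^t,R)\lesssim M^{2q\omega(k,l)+\eps}\,W_f(\mu^{t'},R').
\label{onestep}
\end{equation}
Observe that
$$\mu^t=(\lambda_1,\dots,\lambda_k,t,\dots,t,\mu_{k+l+1},\dots,\mu_r),$$
that $\mu^{t'}$ has $t'$ in place of $t$, and that $\lambda_k\ge t$, $\lambda_{k+1}\le t'$,
and $\mu_{k+l+1}\le t'$. Put $\eta=y_{\mu^t}^{-1}$ and $\eta'=y_{\mu^{t'}}^{-1}$.

If $l=0$ or $M$ is bounded, then (\ref{onestep}) follows from (\ref{mono}). If $k=0$, then
$\xi\in\Omega^*_\lambda$ and $\xi\lesssim\eta$ imply $\xi\lesssim\eta'$ by
Lemma~\ref{order}(d), and again (\ref{onestep}) is clear. So let $k,l\ge1$, let $M$ be
large, and use the notation of Section 4. Then $2q\omega(k,l)=aklq+\Gamma$.

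We first arrange a gap between $t$ and $\lambda_k$. Let $\delta=2^{-t_0}$, where $t_0$ is a
large constant to be chosen below; we may assume $t-t'>t_0$. Take a smooth partition of
unity of mesh $\delta$ in the variable $P(\eta^{-1/2})\xi$. It splits $\Pi_{\eta^{-1}/R}f$ into
a bounded number of pieces. On the spectrum of each piece,
$$\xi\le\zeta=\xi_0+\delta\eta,\qquad\mbox{where $\xi_0\in\Omega_\lambda^*$ and
$\xi_0\le2R\eta$.}$$
The points $\xi_0$ can be chosen independently of $f$. With constants independent of
$\delta$, we have $s_i(\zeta)\lesssim s_i(\eta)$, and we claim that
$s_{k+1}(\zeta)\lesssim\delta2^t$. Indeed, let $x$ be the part of the spectral decomposition
of $\xi_0$ belonging to its $k$ largest eigenvalues, and let $\tilde\eta=\eta+2^t\e$. Then
$\zeta\lesssim x+\delta\tilde\eta$. Since $x\lesssim\tilde\eta$ and $x$ has rank $k$,
$$\Delta(x+\delta\tilde\eta)\lesssim\delta^{r-k}\Delta(\tilde\eta)\sim
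2^{\lambda_1+\cdots+\lambda_k}(\delta2^t)^{r-k}.$$
The first $k$ eigenvalues of $x+\delta\tilde\eta$ are $\gtrsim2^{\lambda_i}$ and the others
are at least $\delta2^t$. The claim follows. The norm of each piece is
$\lesssim\|\Pi_{\zeta^{-1}/r}f\|_q$. We apply this to $f\circ\kappa$, integrate over $K$, and
use (\ref{mono}), obtaining
$$W_f(\mu^t,R)\le C_\delta W_f(\mu^{t-t_0},R_1)$$
with $R_1$ independent of $\delta$. So in proving (\ref{onestep}) we may assume that
$\lambda_k-t$ is as large as we please in terms of $R$.

Let $g_0=P(\eta'^{1/2})$. For $|v|\lesssim M$ and $|v'|\le1$, the maps
$$g_{v,v'}=g_0\tau(v)\tau_u(v')g_0^{-1}$$
stay in a compact subset of $G(\Omega)$. This is because conjugation by $g_0$ shrinks the
components of $v$ by a factor of at least $M$ and does not enlarge those of $v'$. By
Lemma~\ref{order}(b), the eigenvalues of
$$y_{v,v'}=(g_{v,v'}\eta)^{-1}=g_0^{-1}\bigl(c+(\tau'(v')\delta_M\e_0)^v\bigr)$$
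are comparable to those of $y_{\mu^t}$. Likewise, the eigenvalues of
$y_j=(g_{j,0}\eta')^{-1}$, $|j|\lesssim M$, are comparable to those of $y_{\mu^{t'}}$. By
(\ref{mono}), it suffices to prove, for a fixed multiple $R_2$ of $R$, that
\begin{equation}
\int_{|v'|\le1}\int_{|v|\le M}\|\Pi_{y_{v,v'}/R_2}f\|_q^q\,dv\,dv'\lesssim
M^{aklq+\Gamma+\eps}\sum_{|j|\le CM}\|\Pi_{y_j/R_3}f\|_q^q.
\label{local}
\end{equation}
Indeed, we can then replace $f$ by $f\circ\kappa$, integrate over $K$, and divide by
$M^{\dim E}$.

Let $\xi$ be in the spectrum of one of the functions on the left of (\ref{local}), and put
$\xi'=g_{v,v'}^{-1}\xi$. Then $\xi'\lesssim\eta$ and $s_i(\xi')\sim2^{\lambda_i}$. By
Lemma~\ref{order}(d), $\xi'\le2P(c)\xi'+C2^t\e$. Because of the gap,
$s_i(P(c)\xi')\gtrsim2^{\lambda_i}$ for $i\le k$. So $P(c)\xi'\sim P(c)\eta$ by
Lemma~\ref{order}(c), and we can write
$$g_0^{-1}\xi'=\tau(w)(A+S),\qquad A\sim c,\qquad Q(w)+S\lesssim M^2u+(\e_0-u).$$
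In particular $|w|\lesssim M$, so $g_0A+g_0S$ has eigenvalues comparable to $2^{\lambda_i}$.
The $k$ nonzero eigenvalues of $g_0A$ are $\gtrsim2^t$, and those of $g_0S$ are
$\lesssim2^t$. Therefore $s_1(g_0S)\lesssim2^{\lambda_{k+1}}\le2^{t'}$, which gives
$P(u)S\lesssim u$. By Lemma~\ref{order}(d), $S\lesssim\e_0$. Applying $\tau(v)\tau_u(v')$, we
conclude that the coordinates (\ref{frob}) of $g_0^{-1}\xi$ satisfy
$$A\sim c,\qquad S\lesssim\e_0,\qquad|v(g_0^{-1}\xi)|\lesssim M.$$

Multiply the Fourier transform of $f\circ g_0^{-1}$ by fixed smooth cutoffs in $A$ and $S$
and by $\sum_{|j|\le CM}\psi(v(\xi)-j)$, chosen to equal $1$ on this set. The resulting
function $f^\sharp$ has its spectrum in some $\mathcal C_{R_4}$. We omit the common Jacobian
factor of $g_0$. By (\ref{poisson}) and the boundedness of the multiplier
$\chi(\langle y,D\rangle/R_2)e^{\langle y,D\rangle}$,
$$\|\Pi_{y_{v,v'}/R_2}f\|_q\lesssim\bigl\|f^\sharp\bigl(\cdot+i(\tau'(v')\delta_M\e_0)^v\bigr)\bigr\|_q.$$
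Also, $\|f^\sharp_j\|_q\lesssim\|\Pi_{y_j/R_3}f\|_q$ for large $R_3$, since the multiplier
defining $f_j^\sharp$, composed with $\tau(j)$, stays in a bounded subset of $C_c^\infty(V)$.
Now $\Delta_0(\tau'(v')\delta_M\e_0)=M^{-2l}$, so (\ref{local}) follows from
Theorem~\ref{cone} and (\ref{pieces}).
\end{proof}

\section{Boundedness of Bergman Projections}

We are ready for the main result.

\begin{thm}
Suppose $2\le q<p\le\infty$, $\beta>-1$, $\gamma>-1$, and $\alpha$ is real with
$p(\gamma+1)>\alpha+1$. Then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $P_\gamma$ is bounded from $L^p_\alpha$ into $A^q_\beta$.
\item[(b)] For all integers $k\ge1$ and $l\ge0$ with $k+l\le r$,
$$\frac{\sigma_\beta(k+l)}q-\frac{\sigma_\alpha(k)}p>
\max\left(\frac{akl}2,\ akl-\frac{l\,n}{rq}\right).$$
\end{enumerate}
\label{main}
\end{thm}

\begin{proof}
Assume (b). Since $\beta>-1$, the inequality also holds for $k=0$ and $l\ge1$. So there is
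an $\eps>0$ such that
\begin{equation}
q\omega(k,l)+\frac qp\sigma_\alpha(k)-\sigma_\beta(k+l)\le-2\eps,\qquad1\le k+l\le r.
\label{margin}
\end{equation}
Let $U$ and $f$ be as in Lemma~\ref{transfer}, with $\|f\|_{L^p(dV_\alpha)}=1$, and let $F$ be
given by Proposition~\ref{deriv}.

Take a $K$-invariant smooth function $\psi_*\ge0$ supported near $\e$, and put
$$\psi_\lambda(\xi)=\int_{\Omega_\lambda}\psi_*\bigl(P(\eta^{-1/2})\xi\bigr)\,d^*\eta.$$
After normalizing $\psi_*$, we have $\sum\psi_\lambda=1$ on $2\e+\Omega$, and $\psi_\lambda$ is
supported in $\Omega^*_\lambda$. The derivatives of $\psi_\lambda\circ g$ are bounded on
compact subsets of $\Omega$, uniformly in $\lambda$ and $g\in G(\Omega)$. The functions
$F_\lambda=\psi_\lambda(D)F$ are band limited, and their sum is $F$.

For $y\in Y_\lambda$, the function $\Pi_{y/R}F_\lambda$ is obtained from
$\Delta(y)^b\Box^bF(\cdot+iy)$ by the multiplier
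$$\chi(\langle y,\xi\rangle/R)\,\psi_\lambda(\xi)\,e^{\langle y,\xi\rangle}
\bigl(\Delta(y)\Delta(\xi)\bigr)^{-b}.$$
Composed with $P(y^{-1/2})$, it stays in a bounded subset of $C_c^\infty(\Omega)$, by
Lemma~\ref{order}(c). So $\|\Pi_{y/R}F_\lambda\|_q\lesssim M_F(y)$. We average over $Y_\lambda$
with respect to $\Delta^\alpha dy$ and use (\ref{mono}), H\"older's inequality, and
Lemma~\ref{volume}(a). For each fixed $R$ this gives
$$W_{F_\lambda}(\lambda,R)\lesssim2^{q\sigma_\alpha(\lambda)/p}.$$
By Proposition~\ref{means} and (\ref{margin}), whenever $\lambda_i\le\mu_i$ for all $i$,
\begin{equation}
2^{-\sigma_\beta(\mu)}W_{F_\lambda}(\mu,R)\lesssim2^{-\eps\mu_1}.
\label{decay}
\end{equation}

A dyadic decomposition of $e^{-t}$ on $t\ge0$ shows that
$$\|F_\lambda(\cdot+iy)\|_q\lesssim\sum_{j\ge0}e^{-2^j/C}\,\|\Pi_{2^{-j}y}F_\lambda\|_q.$$
We may start this sum at an index so large that $2^{-j}y\le\e$ on $U$. The substitution
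$y\mapsto2^jy$ costs only a power of $2^j$. Therefore
\begin{align*}
\|F\|_{L^q(U,dV_\beta)}&\lesssim\sum_\lambda
\left(\int_{0<y\le\e}\|\Pi_yF_\lambda\|_q^q\,\Delta(y)^\beta dy\right)^{1/q}\\
&\lesssim\sum_{\lambda,\mu}\bigl(2^{-\sigma_\beta(\mu)}W_{F_\lambda}(\mu,4)\bigr)^{1/q}.
\end{align*}
A term vanishes unless $\lambda_i\le\mu_i+4$ for all $i$, and adding $4$ to every $\mu_i$
only changes the value of $R$. The number of pairs $(\lambda,\mu)$ with a given $\mu_1$ then
grows polynomially. So the series converges by (\ref{decay}), and (a) follows from
Lemma~\ref{transfer}.

Conversely, assume (a). Fix $k$ and $l$, and let $m=k+l$. For $z=x+iy\in T_\Omega$ let
$$\mathcal E(z)=\{z+P(y^{1/2})\zeta:\zeta\in V+iV,\ |\zeta|<1/2\}.$$
This ellipsoid has volume $c\,\Delta(y)^{2n/r}$, and holomorphic functions have the mean
value property on it. Put
$$Z_k(\Lambda)=\{x+iy:|x|\le2,\ y\in Y_k(\Lambda)\},$$
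and let $Z_k^*(\Lambda)$ be the union of the ellipsoids centered in $Z_k(\Lambda)$. We let
$\Lambda$ run over $16,16^2,\dots,16^J$. The sets $Z_k^*(\Lambda)$ are disjoint, as are the
sets $Z_m^*(\Lambda)$. All of them lie in one bounded open set $U$, on which
Lemma~\ref{transfer}(b) holds. Below, the signs $\pm$ are independent and random.

For each $\Lambda$ take a maximal disjoint family $\mathcal E(w_i)$ with
$w_i=x_i+iy_i\in Z_k(\Lambda)$, and let
$$f_i(w)=\left(\frac{\Delta(y_i)}{\Delta(\im w)}\right)^\gamma1_{\mathcal E(w_i)}(w),\qquad
f=\sum_\Lambda\Lambda^{\sigma_\alpha(k)/p}\sum_i\pm f_i.$$
By Lemma~\ref{volume}(a), $\|f\|_{L^p(dV_\alpha)}\lesssim J^{1/p}$. By the mean value property,
$Pf_i(z)=c\,\Delta(y_i)^{\gamma+2n/r}B(z,w_i)$. So $|Pf_i(x+iy)|\gtrsim1$ if
$$y\lesssim y_i,\qquad|P(y_i^{-1/2})(x-x_i)|\lesssim1.$$
Let $|x|\le1$ and $y\in Y_m(\Lambda)$. By Lemma~\ref{volume} and (\ref{sigma}), the points
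$x'+iy'$ of $Z_k(\Lambda)$ with $y\le Cy'$ and $|P(y'^{-1/2})(x-x')|\le1$ form a set of
invariant measure $dV_{-2n/r}$ at least a constant times
$$\Lambda^{ak(r-k)-ak(r-m)}=\Lambda^{akl}.$$
By maximality, each of them is at bounded Bergman distance from some $w_i$. So
$|Pf_i(x+iy)|\gtrsim1$ for $\gtrsim\Lambda^{akl}$ indices $i$. Since $q\ge2$, averaging over
the signs gives
$$\sum_\Lambda\Lambda^{aklq/2+q\sigma_\alpha(k)/p-\sigma_\beta(m)}\lesssim J^{q/p}.$$
As $q<p$ and $J$ is arbitrary, the exponent must be negative. This is the first of the two
inequalities in (b).

For the second we use the dual estimate. If $p'$ and $q'$ are the conjugate exponents and
$g$ is bounded with compact support in $U$, then
\begin{equation}
\bigl\|\Delta(\im w)^{\gamma-\alpha/p}P^*g(w)\bigr\|_{L^{p'}(U,dV_0)}\lesssim\|g\|_{L^{q'}(dV_\beta)},
\label{dual}
\end{equation}
where $P^*g(w)=\int B(w,z)g(z)\,dV_\beta(z)$. For $x\in V$ put
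$$g_{\Lambda,x}(z)=\int_{Y_m(\Lambda)}\left(\frac{\Delta(y)}{\Delta(\im z)}\right)^\beta
1_{\mathcal E(x+iy)}(z)\,d^*y.$$
Then $0\le g_{\Lambda,x}\le C$ and
$\int g_{\Lambda,x}\,dV_\beta\sim\Lambda^{-\sigma_\beta(m)-mn/r}$. For $y'\in Y_k(\Lambda)$, the
mean value property expresses $P^*g_{\Lambda,x}(x+iy')$ as the integral of a positive function
over $Y_m(\Lambda)$. We keep only the part where $y\le Cy'$. By Lemma~\ref{volume}(b),
\begin{equation}
P^*g_{\Lambda,x}(x+iy')\gtrsim\Lambda^{-\sigma_\beta(m)-mn/r-ak(r-m)+k(\gamma+2n/r)}.
\label{peak}
\end{equation}

For each $\Lambda$ choose about $\Lambda^{kn/r}$ independent points $x_i$, uniformly
distributed in the ball $|x|\le3$, and let
$$g=\sum_\Lambda\Lambda^{(\sigma_\beta(m)+ln/r)/q'}\sum_i\pm g_{\Lambda,x_i}.$$
Since $q'\le2$, we have $\Ex\|g\|_{L^{q'}(dV_\beta)}^{q'}\lesssim J$.

Let $w=x'+iy'\in Z_k(\Lambda)$. The set of $x$ with $|P(y'^{-1/2})(x-x')|\le1/4$ has volume
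comparable to $\Lambda^{-kn/r}$, so it contains some $x_i$ with probability bounded below.
In that event, the mean of $|P^*g|^{p'}$ over $\mathcal E(w)$ is
$\gtrsim|P^*g(x_i+iy')|^{p'}$, by subharmonicity. The expectation of the latter over the
signs is at least the contribution of the $i$th term alone, and (\ref{peak}) bounds that
term from below. Integrate over $w\in Z_k(\Lambda)$, a set of volume comparable to
$\Lambda^{-\sigma_0(k)}$, and simplify the exponent by (\ref{sigma}). We find that
$$\Ex\int_{Z_k^*(\Lambda)}\bigl|\Delta(\im w)^{\gamma-\alpha/p}P^*g(w)\bigr|^{p'}dV_0(w)
\gtrsim\Lambda^{p'\vartheta},$$
where
$$\vartheta=akl-\frac{l\,n}{rq}+\frac{\sigma_\alpha(k)}p-\frac{\sigma_\beta(m)}q.$$
Since $p'<q'$, it follows from (\ref{dual}) that
$\sum_\Lambda\Lambda^{p'\vartheta}\lesssim J^{p'/q'}$. Hence $\vartheta<0$, and (b) is proved.
\end{proof}

Random signs were used to prove necessary conditions for embeddings by Luecking \cite{Lu},
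and on cones in \cite{BBGR}. For the unit disk, only the pair $(k,l)=(1,0)$ would occur,
and (b) would read $(1+\alpha)/p<(1+\beta)/q$. This is the condition for
$A^p_\alpha\subset A^q_\beta$ in \cite{ZZ}. So Theorem~\ref{main} is the higher rank
counterpart of that inclusion theorem.

\begin{cor}
Suppose $\alpha>-1$, $1\le p,q\le\infty$, and $p\ne q$. Then $P_\alpha$ is bounded from
$L^p_\alpha$ into $L^q_\alpha$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $q\le2\le p$.
\item[(b)] $2<q<p$, and (\ref{cond}) holds with $\beta=\alpha$.
\item[(c)] $q<p<2$, and the pair $(q',p')$ satisfies (b) in place of $(p,q)$.
\end{enumerate}
\label{all}
\end{cor}

\begin{proof}
If $q\le2\le p$, the operator is bounded because $v_\alpha$ is finite. The case $2<q<p$ is
Theorem~\ref{main}, and the case $q<p<2$ follows by duality.

Let $q>p$, and let $f$ be the function $f_i$ of the preceding proof with $w_i=i\eps\e$ and
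$\gamma=\alpha$. Then $|Pf|\gtrsim1$ on the support of $f$, and the $V_\alpha$ measure of this
support tends to $0$ with $\eps$. So $P$ is not bounded from $L^p$ into $L^q$ on a bounded
set, and the Cayley transform shows that $P_\alpha$ is not bounded either.
\end{proof}

\section{Special Cases}

We work out the answer in a few situations.

Take $p=\infty$ and $q\ge2$. The Bloch space $P_\gamma L^\infty$ is contained in $A^q_\beta$
if and only if
$$q<\min\frac{\sigma_\beta(k+l)+\min\bigl(\sigma_\beta(k+l),\,ln/r\bigr)}{akl},$$
where the outer minimum is over $k\ge1$ and $l\ge1$ with $k+l\le r$.

For the Lie ball with no weights and $2\le q<p\le\infty$, the conditions reduce to
$$\frac{3n}q-\frac2p>n-2.$$
In particular, the Bloch space lies in $A^q_0$ exactly when $q<3n/(n-2)$. This particular
inclusion is among the questions studied in \cite{BGN}, and we claim no priority for it.

For the $r\times r$ matrices with no weights, $\sigma_0(k)=k^2$, and the critical exponent for
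the Bloch space is
$$q_r=\min_{k,l\ge1,\ k+l\le r}\frac{(k+l)^2+lr}{kl}.$$
The quotient is at least $3+k/l+2l/k$, with equality when $k+l=r$. So $q_r>3+2\sqrt2$ for
every $r$, and $q_r$ tends to this number as $r\to\infty$. We have $q_2=q_3=q_4=6$ and
$q_5=35/6$.

For the exceptional domain in $\C^{27}$, where $r=3$ and $a=4$, the unweighted critical
exponent is $9/2$, and it comes from $(k,l)=(2,1)$. When $\beta$ is close to $-1$, it comes
from $(k,l)=(1,1)$ instead. So pairs with $k+l<r$ cannot be omitted from (\ref{cond}).

\section{Further Remarks}

We have not treated the diagonal $p=q$, where the conditions with $l=0$ turn into
equalities and the series in the proof of Theorem~\ref{main} loses its geometric decay.
If one sets $p=q$ and $\alpha=\beta$ in the conditions with $l\ge1$, the strongest comes
from $(k,l)=(r-1,1)$ and reads
$$p<\min\left(3+\frac{\alpha+2}{a(r-1)},\ 4+\frac{2(\alpha+1)}{a(r-1)}\right).$$
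This is the range in Conjecture 1 of \cite{BBGRS}. For $p>2$ in this range,
Corollary~\ref{all} shows that $P_\alpha$ maps $L^p_\alpha$ into $L^q_\alpha$ for every $q<p$.

We have also used the assumption of tube type throughout. We expect (\ref{cond}) to be the
right condition on every irreducible bounded symmetric domain, with $n$ still the complex
dimension and $2a$ the dimension of the off-diagonal Peirce spaces, but we have not proved
this.

\end{document}
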